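\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dev}{\mathrm{dev}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Removable spanning trees in highly connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A problem of Kriesell asks how highly connected a graph must be in order to contain a spanning tree whose edges can be deleted leaving a $k$-connected graph. The best bound that depends on $k$ alone is quadratic in $k$. For graphs with $n$ vertices and $k \gg \log n$, Belgi and Nutov recently showed that connectivity $(1+o(1))k$ suffices, with an error term of order $k^{3/4}\log^{1/4} n$.

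We determine the answer up to an additive $O(\log n)$, for all $k$: every connected $n$-vertex graph has a spanning tree whose deletion lowers the vertex connectivity by $O(\log n)$, however large the connectivity is. More generally, for every $2 \le s \le n$, one can delete a spanning forest with at most $n/s$ components at a loss of $O(\log s)$, a bound that depends on neither $n$ nor $k$. The proof is elementary. Whether a whole spanning tree can always be deleted at a constant loss remains open.
\end{abstract}

\section{Introduction}

This paper is concerned with the following question. We are given a connected graph $G=(V,E)$ on $n \ge 2$ vertices, and we must delete the edges of one of its spanning trees. How much of the connectivity of $G$ can be kept? All graphs here are finite and simple. As usual, a graph is \emph{$k$-connected} if it has more than $k$ vertices and cannot be disconnected by deleting fewer than $k$ of them, and $\kappa(G)$ is the largest such $k$.

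The choice of the tree matters a great deal. Suppose that $G$ consists of two cliques of order $K$ joined by a perfect matching. Then $\kappa(G)=K$, but $G$ has a Hamilton path that contains the whole matching, and deleting this path disconnects $G$. It is not even obvious that some better choice always exists. Kriesell (see~\cite{MNW}) conjectured that there is a function $f$ such that every $f(k)$-connected graph $G$ has a spanning tree $T$ for which $G-E(T)$ is $k$-connected. This was proved, some twenty years later, by Garamv\"olgyi, Jord\'an, Kir\'aly, and Vill\'anyi~\cite{GJKV}, with $f$ quadratic. It remains to find out how much connectivity is really needed.

\subsection{Our results}

Our main result bounds the loss in connectivity by a quantity that does not depend on the connectivity at all.

\begin{thm}
  \label{thm:main}
  There exists an absolute constant $C$ such that every connected graph $G$ with $n \ge 2$ vertices has a spanning tree $T$ with
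  \[
  \kappa(G-E(T)) \ge \kappa(G) - C\log n.
  \]
\end{thm}

A loss of $2$ cannot be avoided. Indeed, if $G$ is $K$-regular and $K$-connected with $K \ge 2$, then every spanning tree $T$ has a vertex of degree at least two, and so $\kappa(G-E(T)) \le K-2$. Thus Theorem~\ref{thm:main} solves Kriesell's problem up to an additive $O(\log n)$. The previous bound on the loss, which comes from the work of Belgi and Nutov~\cite{BN}, is $O(K^{3/4}\log^{1/4} n)$, where $K=\kappa(G) \gg \log n$. When $n$ is polynomial in $K$, for example, we reduce the loss from a power of $K$ to $O(\log K)$.

We stress that we do not remove the dependence on $n$. Theorem~\ref{thm:main} says nothing when $\kappa(G) \le C\log n$, so it does not improve the known bounds on the function $f$.

Repeated use of Theorem~\ref{thm:main} gives a version for several trees.

\begin{cor}
  Let $k$ and $t$ be positive integers. Every $n$-vertex graph $G$ with $\kappa(G) \ge k+Ct\log n$ contains a $k$-connected spanning subgraph and $t$ spanning trees, all pairwise edge-disjoint.
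\end{cor}

We deduce Theorem~\ref{thm:main} from a more general statement, in which the number of vertices plays no role. Given a partition $\mathcal{Q}$ of $V$ and a set $F$ of edges, let $F/\mathcal{Q}$ be the graph on the parts of $\mathcal{Q}$ in which two parts are adjacent if an edge of $F$ joins them.

\begin{thm}
  \label{thm:partition}
  There exists an absolute constant $C$ with the following property. Let $G$ be a connected graph, let $\mathcal{Q}$ be a partition of $V(G)$ into $m$ parts, and let $2 \le s \le m$. Then there is a set $F \subseteq E(G)$ such that $F/\mathcal{Q}$ has at most $m/s$ components and
  \[
  \kappa(G-F) \ge \kappa(G) - C\log s.
  \]
\end{thm}

In particular, for every fixed $\eps>0$, every connected graph has a forest with at least $(1-\eps)(n-1)$ edges whose deletion lowers the connectivity by only a constant.

\subsection{Our techniques}

We build the tree in rounds, as in Bor\r{u}vka's algorithm. In each round we treat the components formed so far as single vertices and merge a constant proportion of them. The heart of the paper is the fact that a round can be carried out at a constant cost.

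\begin{prop}
  \label{prop:round}
  Let $G$ be a connected graph whose vertex set is partitioned into $m \ge 2$ parts. Then there is a set $F \subseteq E(G)$ such that $\kappa(G-F) \ge \kappa(G)-2^{15}$ and at least $2^{-21}m$ of the parts are joined to another part by an edge of $F$.
\end{prop}

We make no attempt to optimize the constants. To prove the proposition, we give each part a \emph{bundle} of about $\kappa(G)/2$ edges leaving it and greedily delete at most one edge for each bundle. When the greedy procedure stops, every remaining candidate crosses a cut that has become too small. Each such cut contains a deleted edge, but a single deleted edge may lie in very many cuts. Our main tool, Lemma~\ref{lemma:count}, finds many small cuts with pairwise \emph{disjoint} sides, which shows that many edges have been deleted. Its proof combines random sampling, in the spirit of Clarkson and Shor~\cite{CS}, with an uncrossing argument of the type introduced by Gomory and Hu~\cite{GH}.

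The obvious greedy procedure, which deletes an edge whenever the connectivity permits it, may stop too early. This can happen when the parts are arranged in a long chain, with consecutive parts joined by matchings, and a few deleted edges pass over the whole chain. We show, using a theorem of Mader~\cite{Mader}, that the procedure stops early only if a constant proportion of the bundle edges form a matching. In that case we run a second, more permissive procedure, in which a deleted edge counts against a cut only if almost all of its bundle lies on one side of that cut. The bundles are chosen so that every small cut has only a bounded number of exempt edges.

\subsection{Related work}

The case $k=1$ of Kriesell's problem follows from the tree packing theorem of Nash-Williams and Tutte, and the case $k=2$ was settled by Jord\'an~\cite{Jordan}. The general result of~\cite{GJKV} is obtained by packing rigid subgraphs. Bai, Bang-Jensen, and Yan~\cite{BBY} refined this approach and showed that connectivity $k(k+1)+2$ suffices. The bound of Belgi and Nutov~\cite{BN} quoted above is a consequence of their sharp theorem on the vertex connectivity of a random subgraph. The deletion of small trees, forests, and matchings with no loss in connectivity has also been studied, see~\cite{CJ,LN}.

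Much more is known about edge connectivity. Pritchard~\cite{Pritchard} conjectured that every $k$-edge-connected graph has a spanning tree whose deletion lowers the edge connectivity by $o(k)$. The thin trees of Asadpour, Goemans, M\k{a}dry, Oveis Gharan, and Saberi~\cite{AGMOS} give a loss of $O(\log n/\log\log n)$, and the recently announced proof of the strong thin tree conjecture~\cite{OpenAI} gives a loss of $O(1)$. Klein, Olver, and Yeoh~\cite{KOY} found a combinatorial proof of Pritchard's conjecture. Thinness does not by itself control vertex connectivity. In a $K$-regular graph, the edge cuts that pass through a separator with $K/2$ vertices can all have order $K^2$ edges. A tree that uses an $O(1/K)$ fraction of each of them may still contain order $K$ edges that bypass the separator. We do not use thin trees.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects some standard facts about cuts. We prove the counting lemma in Section~\ref{sec:count} and construct the bundles in Section~\ref{sec:bundles}. The two greedy procedures are analyzed in Sections~\ref{sec:first} and~\ref{sec:second}. We complete the proofs of our results in Section~\ref{sec:proofs} and mention some open problems in Section~\ref{sec:remarks}.

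\section{Preliminaries}
\label{sec:prelim}

All logarithms are natural. For a set $Y$ of vertices, $N(Y)$ denotes the set of vertices outside $Y$ that have a neighbor in $Y$.

We work with cuts that may contain both vertices and edges, as in the set-pair formalism of Frank and Jord\'an~\cite{FJ}. Let $H$ be a graph with vertex set $V$, where $|V| \ge 2$. A \emph{cut} is an ordered pair $(A,B)$ of disjoint non-empty subsets of $V$, called its first and second \emph{sides}. Its \emph{wall} is the set $V \setminus (A \cup B)$, and an edge \emph{crosses} it if it has one end in each side. The \emph{order} of the cut, denoted $\ord_H(A,B)$, is the number of wall vertices plus the number of crossing edges of $H$.

\begin{lemma}
  \label{lemma:order}
  The graph $H$ is $k$-connected if and only if every cut has order at least $k$.
\end{lemma}

\begin{proof}
  If $H$ is $k$-connected, then by Menger's theorem any $a \in A$ and $b \in B$ are joined by $k$ internally disjoint paths, each of which contains a wall vertex or a crossing edge. Conversely, suppose that every cut has order at least $k$. The cut $(\{v\},V\setminus\{v\})$ shows that $\deg(v) \ge k$, so $|V|>k$. Moreover, every separating set is the wall of a cut with no crossing edges.
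\end{proof}

The order is submodular, and we shall need this fact in a weighted form.

\begin{lemma}
  \label{lemma:submodular}
  Let $w$ be a non-negative function on the unordered pairs of vertices. For disjoint $A,B \subseteq V$, let
  \[
  g(A,B)=|V|-|A|-|B|+\sum_{u \in A}\sum_{v \in B} w(uv).
  \]
  Then any two cuts $(A,B)$ and $(A',B')$ satisfy
  \[
  g(A \cap A', B \cup B')+g(A \cup A', B \cap B') \le g(A,B)+g(A',B').
  \]
\end{lemma}

\begin{proof}
  The vertex terms on the two sides are equal. Consider an ordered pair $(u,v)$. If it is counted in one of the terms on the left, then it belongs to $A \times B$ or to $A' \times B'$. If it is counted in both, then it belongs to both of these sets.
\end{proof}

An edge $e$ of a $k$-connected graph $H$ is \emph{critical} if $H-e$ is not $k$-connected. By Lemma~\ref{lemma:order}, this means that $e$ crosses a cut of order exactly $k$.

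\begin{thm}[{Mader~\cite{Mader}}]
  \label{thm:Mader}
  In a $k$-connected graph, every cycle of critical edges contains a vertex of degree $k$.
\end{thm}

We shall also use the following observation, a version of which underlies Mader's proof.

\begin{lemma}
  \label{lemma:star}
  Let $H$ be $k$-connected, let $z$ be a vertex of degree greater than $k$, and let $a$ and $a'$ be distinct neighbors of $z$. Suppose that $(A,B)$ and $(A',B')$ are cuts of order $k$ with $a \in A$, $a' \in A'$, and $z \in B \cap B'$. Then $A \cap A'=\emptyset$.
\end{lemma}

\begin{proof}
  Otherwise both $(A \cap A',B \cup B')$ and $(A \cup A',B \cap B')$ are cuts, and by Lemmas~\ref{lemma:order} and~\ref{lemma:submodular} both have order exactly $k$. Consider the second one. If $B \cap B'=\{z\}$, then $\deg(z) \le k$, a contradiction. If not, we may move $z$ to the wall. Since both $za$ and $za'$ cease to cross, this gives a cut of order less than $k$, which is again a contradiction.
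\end{proof}

\section{A counting lemma}
\label{sec:count}

Throughout this section, $G$ is a $K$-connected graph, $F \subseteq E(G)$, and $H=G-F$. A cut is \emph{low} if its order in $H$ is at most $K-1$. By Lemma~\ref{lemma:order}, every low cut is crossed by an edge of $F$.

Let $X$ be a set of vertices. A cut \emph{breaks} $X$ if neither of its sides contains $X$. A \emph{pattern} on $X$ is an ordered pair $(P,R)$ of disjoint non-empty subsets of $X$, and a cut $(A,B)$ \emph{realizes} this pattern if $P \subseteq A$ and $R \subseteq B$. We say that two patterns $(P,R)$ and $(P',R')$ on $X$ are \emph{apart} if at least one of the following holds:
\begin{enumerate}[(a)]
\item
  $P \subseteq R'$ and $P' \subseteq R$;
\item
  any low cut realizing $(P,R)$ and any low cut realizing $(P',R')$ have disjoint first sides.
\end{enumerate}

\begin{lemma}
  \label{lemma:count}
  Let $X_1,\ldots,X_q$ be pairwise disjoint sets of vertices and let $\Delta \ge 1$. Suppose that on each $X_i$ we are given at least $8$ patterns, pairwise apart, and that each given pattern is realized by a low cut that breaks at most $\Delta$ of the sets $X_1,\ldots,X_q$. Then the total number $N$ of given patterns satisfies
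  \[
  N \le 16\Delta|F|.
  \]
\end{lemma}

\begin{proof}
  We may assume that $N>0$. It suffices to find $N/(8\Delta)$ low cuts with pairwise disjoint first sides, since each such side contains an end of an edge of $F$.

  For each pattern, fix a cut as in the statement. Mark each $X_i$ independently with probability $p=1/(2\Delta)$. A pattern on $X_i$ \emph{survives} if $X_i$ is marked and its cut breaks no other marked set. This happens with probability at least $p(1-p\Delta)=p/2$. Let $N'$ be the number of surviving patterns and $q'$ the number of marked sets. As $q \le N/8$, the expectation of $N'-2q'$ is at least $pN/2-2pq \ge pN/4$. Fix an outcome with
  \begin{equation}
    \label{eq:sample}
    N'-2q' \ge \frac{N}{8\Delta}.
  \end{equation}

  Let $\pi$ be a surviving pattern on $X_i$. Call a cut \emph{admissible} for $\pi$ if it realizes $\pi$ and breaks no marked set other than $X_i$. We wish to pick an admissible cut of minimum order, breaking ties consistently. To this end, assign positive numbers $\eta(uv)$ to all pairs of vertices so that their sum is less than $1$ and different sets of pairs have different sums. Let
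  \[
  g(A,B)=\ord_H(A,B)+\sum_{u \in A}\sum_{v \in B}\eta(uv).
  \]
  This function is symmetric and has the form considered in Lemma~\ref{lemma:submodular}. Two cuts with the same value of $g$ can differ only by an exchange of sides. Hence there is a unique admissible cut for $\pi$ that minimizes $g$, which we call the \emph{optimal} cut of $\pi$. It is low, because $\pi$ has a low admissible cut and orders are integers.

  \begin{claim}
    Let $\pi$ and $\pi'$ be distinct surviving patterns on $X_i$ and $X_j$, with optimal cuts $(A,B)$ and $(A',B')$, respectively.
    \begin{enumerate}[(i)]
    \item If $i=j$, then $A \cap A'=\emptyset$.
    \item If $X_j \subseteq B$ and $X_i \subseteq B'$, then $A \cap A'=\emptyset$.
    \item If $X_j \subseteq A$ and $X_i \subseteq B'$, then $A' \subsetneq A$.
    \item If $X_j \subseteq A$ and $X_i \subseteq A'$, then $B \cap B'=\emptyset$.
    \end{enumerate}
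  \end{claim}

  \begin{proof}
    If $i=j$ and the two patterns satisfy~(b), there is nothing to prove. So in case~(i) we may assume that they satisfy~(a). Consider the following pairs of sets.
    \[
    \begin{array}{lcc}
      \text{case} & \text{pair for $\pi$} & \text{pair for $\pi'$}\\[2pt]
      \text{(i), (ii)} & (A \cap B',\ B \cup A') & (A' \cap B,\ B' \cup A)\\
      \text{(iii)} & (A \cup A',\ B \cap B') & (A' \cap A,\ B' \cup B)\\
      \text{(iv)} & (A \cup B',\ B \cap A') & (A' \cup B,\ B' \cap A)
    \end{array}
    \]
    We check that in each row the two pairs are admissible cuts for $\pi$ and $\pi'$. A marked set other than $X_i$ and $X_j$ lies in a side of $(A,B)$ and in a side of $(A',B')$, and hence in a side of every pair in the table. In case~(i), the two pairs realize their patterns by~(a). In the other cases, the pair for $\pi$ divides $X_i$ exactly as $(A,B)$ does and has $X_j$ in one side, and likewise for $\pi'$.

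    Apply Lemma~\ref{lemma:submodular} to $(A,B)$ and $(A',B')$ in case~(iii), and to $(A,B)$ and $(B',A')$ in the other cases. We find that the values of $g$ on the two new cuts sum to at most $g(A,B)+g(A',B')$. By the uniqueness of optimal cuts, the pair for $\pi$ equals $(A,B)$. This gives $A \subseteq B'$ in cases~(i) and~(ii), $A' \subseteq A$ in case~(iii), and $B' \subseteq A$ in case~(iv). The inclusion in~(iii) is strict because $X_j$ is contained in $A$ but not in $A'$.
  \end{proof}

  Fix a marked set $X^*$, and discard every surviving pattern whose optimal cut contains $X^*$ in its first side. By~(i), we discard at most one pattern on each marked set, so at most $q'$ in all. Case~(iv) does not occur among the remaining patterns. This is clear if $X^* \in \{X_i,X_j\}$, and otherwise it holds because $X^* \subseteq B \cap B'$.

  Let $\mathcal{A}$ be the family of first sides of the optimal cuts of the remaining patterns. By the claim, these sides are distinct, so $|\mathcal{A}| \ge N'-q'$. For $A \in \mathcal{A}$, let $X(A)$ be the marked set that carries its pattern. The claim gives the following for distinct $A,A' \in \mathcal{A}$:
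  \begin{itemize}
  \item if $A \cap A' \neq \emptyset$, then $X(A') \subseteq A$ or $X(A) \subseteq A'$;
  \item if $X(A') \subseteq A$, then $A' \subsetneq A$.
  \end{itemize}
  In particular, any two members of $\mathcal{A}$ are disjoint or nested.

  Call $A \in \mathcal{A}$ \emph{occupied} if it contains a marked set. We show that every occupied $A$ is the smallest member of $\mathcal{A}$ containing some marked set. This is clear if $A$ is minimal in $\mathcal{A}$. Otherwise, let $A'$ be a maximal member of $\mathcal{A}$ properly contained in $A$. Then $X(A') \subseteq A$. Any member of $\mathcal{A}$ that contains $X(A')$ properly contains $A'$, and therefore contains $A$. So $A$ is the smallest member containing $X(A')$.

  It follows that at most $q'$ members of $\mathcal{A}$ are occupied. The others are pairwise disjoint, and by~\eqref{eq:sample} there are at least $N/(8\Delta)$ of them.
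\end{proof}

\section{Cores and bundles}
\label{sec:bundles}

We now find in each part a subset that sends out many edges and is hard to split. Passing to a minimal set with a small boundary is a familiar way of locating highly connected pieces of a graph, see, e.g., \cite{KO,PTT}.

\begin{lemma}
  \label{lemma:core}
  Let $G$ be $K$-connected and let $Q$ be a non-empty proper subset of $V=V(G)$. Then there is a non-empty set $Y \subseteq Q$ with the following properties.
  \begin{enumerate}[(i)]
  \item
    At least $K/2$ edges join $Y$ to $V \setminus Q$.
  \item
    If $Y$ meets both sides of a cut, then the number of wall vertices in $Q$ plus the number of crossing edges with both ends in $Q$ is greater than $K/4$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $Y$ be a minimal non-empty subset of $Q$ for which $S=N(Y) \cap Q$ has size at most $K/2$. Such a set exists, as $Q$ itself qualifies. The cut $(Y,V\setminus(Y \cup S))$ has order at least $K$, its wall is $S$, and all its crossing edges leave $Q$. This proves~(i).

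  Suppose that $Y$ meets both sides of $(A,B)$, and let $t$ be the quantity in~(ii). By symmetry we may assume that $|S \cap A| \le K/4$. A vertex of $N(Y \cap A) \cap Q$ lies in $S \cap A$, or lies in the wall, or is the end in $B$ of a crossing edge inside $Q$. Since $Y \cap A$ is a non-empty proper subset of $Y$, we get
  \[
  K/2 < |N(Y \cap A) \cap Q| \le K/4+t.\qedhere
  \]
\end{proof}

In the next two sections, $G$ is a $K$-connected graph with $K>2^{15}$, and $Q_1,\ldots,Q_m$ is a partition of its vertex set with $m \ge 2$. For each $i$, we fix a set $Y_i \subseteq Q_i$ as in Lemma~\ref{lemma:core}, the \emph{core} of $Q_i$. We also fix a \emph{bundle} $E_i$ of exactly $\lceil K/2 \rceil$ edges joining $Y_i$ to $V \setminus Q_i$. Note that an edge lies in at most two bundles. A \emph{selection} is a set $F=\{e_i \colon i \in I\}$ of distinct edges, where $I \subseteq \{1,\ldots,m\}$ and $e_i \in E_i$ for each $i \in I$. Our aim is to find a large selection whose deletion costs little.

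\section{Finding a matching}
\label{sec:first}

Here we analyze the first greedy procedure. Let $h=\lceil K/128 \rceil$.

\begin{lemma}
  \label{lemma:first}
  At least one of the following holds.
  \begin{enumerate}[(i)]
  \item
    There is a selection $F$ with $|F| \ge m/280$ such that $G-F$ is $(K-1)$-connected.
  \item
    There is a set $J$ of at least $m/128$ indices and there are pairwise disjoint sets $M_i \subseteq E_i$, for $i \in J$, each of size $h$, whose union is a matching.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $F=\{e_i \colon i \in I\}$ be a largest selection for which $H=G-F$ is $(K-1)$-connected. We may assume that $|F|<m/280$. Let $U$ be the union of the bundles $E_i$ with $i \notin I$, so that $|U| \ge (m-|F|)K/4$. By the choice of $F$, every edge of $U \setminus F$ is critical in the $(K-1)$-connected graph $H$.

  Every vertex of degree $K-1$ in $H$ is incident with $F$. Remove from $U$ the edges of $F$ and all edges at such vertices. This removes at most $|F|+2|F|(K-1) \le 2K|F|$ edges, and by Theorem~\ref{thm:Mader} the remaining edges form a forest. Root each component of this forest, and call a vertex \emph{big} if it has at least $8$ children.

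  \begin{claim}
    At most $32K|F|$ edges of the forest join a big vertex to one of its children.
  \end{claim}

  \begin{proof}
    For each big vertex $z$ at even depth, let $X_z$ consist of $z$ and its children. These sets are pairwise disjoint. On $X_z$ we take the pattern $(\{a\},\{z\})$ for each child $a$ of $z$. Since the edge $za$ is critical, this pattern is realized by a low cut. All low cuts have order exactly $K-1$ in $H$, and $z$ has degree at least $K$ in $H$. Hence the patterns on $X_z$ satisfy~(b), by Lemma~\ref{lemma:star}.

    Each $X_z$ is connected in $H$, so a cut that breaks it has a wall vertex or a crossing edge of $H$ inside it. A low cut therefore breaks fewer than $K$ of the sets. By Lemma~\ref{lemma:count}, there are at most $16K|F|$ patterns. The same argument applies to the big vertices at odd depth.
  \end{proof}

  Remove these edges as well. What is left is a forest of maximum degree at most $8$ with at least
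  \[
  \frac{(m-|F|)K}{4}-34K|F| \ge \frac{mK}{4}-35K|F| \ge \frac{mK}{8}
  \]
  edges. It is a union of $8$ matchings, one of which has at least $mK/64$ edges. Assign each edge of this matching to one bundle that contains it. The bundles that receive fewer than $K/128$ edges account for at most $mK/128$ edges, and no bundle receives more than $K$. So at least $m/128$ bundles receive at least $h$ edges each, which gives~(ii).
\end{proof}

\section{Selecting from a matching}
\label{sec:second}

We now deal with the second outcome of Lemma~\ref{lemma:first}. We forget the selection used in its proof and start again from $G$.

\begin{lemma}
  \label{lemma:second}
  Let $J$ and $(M_i)_{i \in J}$ be as in Lemma~\ref{lemma:first}(ii). Then there is a selection $F$ with $|F| \ge 2^{-14}|J|$ such that $G-F$ is $(K-2^{15})$-connected.
\end{lemma}

\begin{proof}
  In this proof, $F$ always denotes a subset of $\bigcup_{i \in J}M_i$ with at most one edge in each $M_i$. Every such set is a selection. An edge \emph{lies in} a side of a cut if both its ends do. For a cut $(A,B)$, define the \emph{deviation} of $M_i$ by
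  \[
  \dev_i(A,B)=h-\max\big\{|\{e \in M_i \colon e \subseteq A\}|,\ |\{e \in M_i \colon e \subseteq B\}|\big\}.
  \]

  \begin{claim}
    For every $F$ and every cut $(A,B)$,
    \begin{equation}
      \label{eq:dev}
      \sum_{i \in J}\max\big\{\dev_i(A,B)-|F \cap M_i|,\ 0\big\} \le 2\,\ord_{G-F}(A,B).
    \end{equation}
  \end{claim}

  \begin{proof}
    Let $t_i$ be the number of wall vertices in $Q_i$ plus the number of crossing edges inside $Q_i$. Let $u_i$ be the number of edges of $M_i \setminus F$ that cross the cut or have an end in its wall. The parts are disjoint and contain no edge of $F$, so $\sum_i t_i \le \ord_{G-F}(A,B)$. The sets $M_i$ are disjoint and their union is a matching, so $\sum_i u_i \le \ord_{G-F}(A,B)$ as well.

    If the core $Y_i$ meets both sides, then $\dev_i(A,B) \le h \le K/4<t_i$ by Lemma~\ref{lemma:core}. Otherwise, say $Y_i \cap B=\emptyset$. Every edge of $M_i$ has an end in $Y_i$, so every edge of $M_i \setminus F$ not counted by $u_i$ lies in $A$. Hence $\dev_i(A,B) \le u_i+|F \cap M_i|$. In both cases the $i$th term of~\eqref{eq:dev} is at most $t_i+u_i$.
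  \end{proof}

  Say that $M_i$ is \emph{aligned} with $(A,B)$ if $\dev_i(A,B) \le h/32$. Let $\rho_F(A,B)$ be $\ord_G(A,B)$ minus the number of crossing edges of $F$ that belong to sets $M_i$ aligned with $(A,B)$. If $b(A,B)$ is the number of sets $M_i$ that are not aligned with $(A,B)$, then
  \begin{equation}
    \label{eq:rho}
    \ord_{G-F}(A,B) \le \rho_F(A,B) \le \ord_{G-F}(A,B)+b(A,B).
  \end{equation}
  Call $F$ \emph{safe} if $\rho_F(A,B) \ge K-1$ for every cut $(A,B)$. The empty set is safe. From now on, let $F$ be a maximal safe set and let $H=G-F$.

  We first bound the connectivity of $H$. Let $(A,B)$ be a cut with $\ord_H(A,B) \le K$. Since $h \ge 64$, each $M_i$ that is not aligned with it contributes at least $h/32-1 \ge h/64 \ge 2^{-13}K$ to the left-hand side of~\eqref{eq:dev}. Thus $b(A,B) \le 2^{14}$, and~\eqref{eq:rho} gives $\ord_H(A,B) \ge K-1-2^{14}$. By Lemma~\ref{lemma:order}, the graph $H$ is $(K-2^{15})$-connected.

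  It remains to show that $F$ is large. Let $J'=\{i \in J \colon F \cap M_i=\emptyset\}$, so that $|J'|=|J|-|F|$. Take $i \in J'$ and $e \in M_i$. Since $F$ is safe and $F \cup \{e\}$ is not, there is a cut $(A_e,B_e)$ such that $e$ crosses it, $M_i$ is aligned with it, and $\rho_F(A_e,B_e)=K-1$. This cut is low by~\eqref{eq:rho}. Exchanging its sides if necessary, we may assume that at most $h/32$ edges of $M_i$ fail to lie in $B_e$. The edge $e$ is one of these. Let $a_e$ be its end in $A_e$.

  Say that distinct edges $e,e' \in M_i$ \emph{conflict} if $e'$ does not lie in $B_e$ or $e$ does not lie in $B_{e'}$. Any $r$ edges of $M_i$ span at most $r(h/32-1)$ conflicts. By Tur\'an's theorem, they include at least $16r/h$ edges no two of which conflict, and this is at least $8$ when $r \ge h/2$. We can therefore greedily choose disjoint groups of $8$ pairwise non-conflicting edges that together cover at least half of $M_i$. Do this for every $i \in J'$.

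  For each group $\Gamma$, let $X_\Gamma=\{a_e \colon e \in \Gamma\}$. These sets are pairwise disjoint, because the union of the $M_i$ is a matching. On $X_\Gamma$ we take the $8$ patterns $(\{a_e\},X_\Gamma \setminus \{a_e\})$ with $e \in \Gamma$. Any two of them satisfy~(a), and the pattern of $e$ is realized by the low cut $(A_e,B_e)$.

  Finally, we bound the number of these sets broken by a low cut $(A,B)$. For each $i \in J'$, all but $\dev_i(A,B)$ edges of $M_i$ lie in a single side. So at most $\dev_i(A,B)$ of the sets $X_\Gamma$ with $\Gamma \subseteq M_i$ are broken. By~\eqref{eq:dev}, at most $2K$ sets are broken in all. Lemma~\ref{lemma:count} with $\Delta=2K$ now yields
  \[
  (|J|-|F|)\cdot\frac{h}{2} \le 32K|F|.
  \]
  As $h \ge K/128$, we conclude that $|J|-|F| \le 2^{13}|F|$, and hence $|F| \ge 2^{-14}|J|$.
\end{proof}

\section{Building the tree}
\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
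  Let $K=\kappa(G)$. If $K \le 2^{15}$, we may take $F=E(G)$. Otherwise, Lemmas~\ref{lemma:first} and~\ref{lemma:second} provide a selection $F=\{e_i \colon i \in I\}$ with $|I| \ge 2^{-21}m$ and $\kappa(G-F) \ge K-2^{15}$. For each $i \in I$, the edge $e_i$ joins $Q_i$ to another part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
  We take $C=2^{38}$. If $\kappa(G) \le C\log s$, then $F=E(G)$ will do, so assume otherwise. We perform at most $\lceil 2^{22}\log s \rceil \le 2^{23}\log s$ rounds, stopping if only one part is left. In each round we apply Proposition~\ref{prop:round} to the current graph and the current partition, delete the edges it provides, and merge the parts that they join. The total loss in connectivity is at most $2^{15} \cdot 2^{23}\log s=C\log s$. In particular, the graph is connected in every round.

  In a round that starts with $m'$ parts, at least $2^{-21}m'$ of them are merged with another part, so at most $(1-2^{-22})m'$ parts remain. Hence we end with at most $m/s$ parts. If $F$ is the set of all deleted edges, then these parts correspond to the components of $F/\mathcal{Q}$.
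\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Apply Theorem~\ref{thm:partition} to the partition of $V$ into singletons, with $s=n$. The graph $(V,F)$ is connected, and any spanning tree $T$ of it satisfies $\kappa(G-E(T)) \ge \kappa(G-F) \ge \kappa(G)-C\log n$.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

We have shown that a spanning tree can be deleted at a cost of $O(\log n)$ in vertex connectivity. The logarithm enters only through the number of rounds, since we allow the same cut to suffer in every round. It is natural to ask whether the true loss is bounded by an absolute constant, as it is for edge connectivity according to~\cite{OpenAI}. Even a loss of $o(\kappa(G))$, with no restriction on $n$, would be interesting. This would be the vertex version of Pritchard's conjecture.

Our proof does not immediately give an efficient algorithm. The first greedy procedure needs only connectivity computations, but we do not know how to decide in polynomial time whether a set of edges is safe in the sense of Section~\ref{sec:second}.

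\end{document}
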